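# Endomorphic presentations of topological full groups and quadratic irrationals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the topological full group of an infinite minimal substitution subshift, as well as its simple commutator subgroup, is defined by finitely many relations and their iterates under one endomorphism. For a Sturmian subshift, a finite ascending $L$-presentation exists exactly when the slope is a quadratic irrational. We also exhibit a Sturmian subshift whose full group has a finite $L$-presentation but no ascending one. Thus these two classes of groups are different.

**Keywords:** topological full group, $L$-presentation, substitution, Sturmian word.

## 1. Introduction.

Many groups that are not finitely presented have relations generated by substitutions. The first Grigorchuk group is the model case. Lysenok [Ly] obtained its relations by iterating one substitution, and Grigorchuk [Gr] used this to construct a finitely presented amenable group that is not elementary amenable. Bartholdi [Ba] introduced the general notion.

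Let $F$ be a free group of finite rank, $Q,R\subset F$ finite sets, and $\Phi$ a finite set of endomorphisms of $F$, generating the monoid $\Phi^*$. These data form a *finite $L$-presentation* of the group
$$F/\langle\!\langle Q\cup\Phi^*(R)\rangle\!\rangle .$$
It is *ascending* if $Q=\varnothing$, and *invariant* if $\Phi$ preserves the kernel. The last two conditions define the same class of groups, since in the invariant case $Q$ can be added to $R$.

The ascending case is the one used for HNN embeddings. It has remained unclear whether every finitely $L$-presented group has an ascending finite $L$-presentation; see [Ba, H1, H2, BPR] for the two classes. Individual non-invariant presentations are easy to write down [H2]. To our knowledge, no group separating the classes was known.

We settle this question using the topological full group $[[T]]$ of an infinite minimal subshift $(X,T)$. Its commutator subgroup $[[T]]'$ is simple and finitely generated [Ma], and amenable [JM]. Neither group is finitely presented [Ma]. Grigorchuk and Medynets [GM2] found an infinite presentation of $[[T]]'$, which is recursive when the language of $X$ is. Finitely presented covers of these groups are studied in [BÖ]. We know of no earlier finite $L$-presentation for any of them.

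Call an infinite subshift *substitutive* if it is conjugate to the subshift of a primitive substitution. Every aperiodic uniformly recurrent morphic word generates such a subshift [Du, DHS].

**Theorem 1.1.** *If $X$ is substitutive, then $[[T]]$ and $[[T]]'$ have finite ascending $L$-presentations with a single endomorphism, which induces an injective endomorphism of the group.*

The corresponding ascending HNN extensions are therefore finitely presented and amenable. (A finitely presented amenable group that is itself infinite and simple was recently announced in [OA].)

For Sturmian subshifts there is a converse. It is a group-theoretic form of Lagrange's theorem on periodic continued fractions.

**Theorem 1.2.** *Let $X$ be the Sturmian subshift of slope $\alpha$, and let $\Gamma$ be $[[T]]$ or $[[T]]'$. Then $\Gamma$ has a finite ascending $L$-presentation, with any number of endomorphisms, if and only if $\alpha$ is a quadratic irrational.*

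**Theorem 1.3.** *There is a Sturmian subshift whose topological full group has a finite $L$-presentation, but no ascending or invariant one.*

Sections 3–5 prove Theorem 1.1. The main step derives the relations that read $2n$ letters on each side of the origin from those that read $n$. Any sufficiently sparse configuration can be moved into the image of the substitution and then desubstituted. The difficulty is to show that finitely many relations make the result independent of the move. Section 6 proves Theorem 1.2, using Matte Bon's description of homomorphisms between full groups. Section 7 proves Theorem 1.3.

## 2. Basic definitions.

Let $X\subset A^{\mathbb Z}$ be an infinite minimal subshift, where $(Tx)_i=x_{i+1}$. All minimal subshifts considered below are uniquely ergodic, with invariant probability measure $\mu$. The cylinder $[w]$ consists of the points that read $w$ from position $0$. A set or function has *radius at most $r$* if it depends only on $x_{-r},\dots,x_r$.

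The group $[[T]]$ consists of the homeomorphisms $g(x)=T^{f_g(x)}x$ with $f_g\colon X\to\mathbb Z$ continuous. The *support* of $g$ is the clopen set $\{f_g\ne0\}$. An *involution* is an element with $g^2=1$. The map $I(g)=\int f_g\,d\mu$ is a homomorphism onto $\mathbb Z$ [GPS]. Put
$$S=\ker I,\qquad G=[[T]]'.$$

We use the following known facts.

**(F1)** For every Cantor minimal system, $S$ is generated by elements of finite order, $G$ is infinite and simple, and $S/G\cong K^0(X,T)\otimes\mathbb Z/2$. For a subshift, $G$ is finitely generated [Ma].

For substitutive and Sturmian subshifts, the dimension group $K^0$ is torsion-free of finite rank; see [DHS]. Hence $S/G$ is finite, and $S$ and $[[T]]$ are finitely generated.

**(F2)** If $V,W$ are disjoint clopen sets and $\mu(V)<\mu(W)$, there is an involution $g\in[[T]]$ with $gV\subset W$ and support $V\cup gV$ [GW].

**(F3)** The group $[[T]]$ is locally embeddable into finite groups (LEF) [GM1].

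**Lemma 2.1.** *An element of $S$ supported in a clopen set $Z$ is a product of involutions supported in $Z$. Their supports can be taken of arbitrarily small measure.*

*Proof.* The elements supported in $Z$ form the full group of the first return map $T_Z$. The restriction of $I$ to this group kills torsion and takes $T_Z$ to $1$. By (F1) it is therefore the index map of $T_Z$, and its kernel is generated by elements of finite order.

An element of finite order cyclically permutes the floors of finitely many clopen towers, so it is a product of two involutions. An involution splits along any clopen partition of $\{f_g>0\}$. ∎

## 3. Properties of systems of transpositions.

Call a clopen set $V$ *admissible* if $V\cap TV=\varnothing$. Let $\tau_V$ exchange $x$ and $Tx$ for $x\in V$, and fix all other points.

**Definition 3.1.** An *$n$-system* in a group $H$ is a family $x_V\in H$, indexed by the admissible sets of radius at most $n$, satisfying the following relations whenever all their terms are defined:

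1. $x_V^2=1$, and $x_{V\sqcup W}=x_Vx_W$;
2. $(x_Vx_{TV})^3=1$ if $V,TV,T^2V$ are pairwise disjoint.

By the first condition, $x_V$ and $x_W$ commute if $\tau_V$ and $\tau_W$ have disjoint supports.

The next lemma is a quantitative version of the argument with two locally finite subgroups in [Ma, GM2].

**Lemma 3.2.** *For every $\ell$ there is a constant $c(\ell)$ with the following property. If $\tau_{V_1}\cdots\tau_{V_\ell}=1$ and all $V_j$ have radius at most $r$, then $x_{V_1}\cdots x_{V_\ell}=1$ in every $n$-system with $n\ge r+c(\ell)$.*

*Proof.* First suppose that all $V_j$ avoid a fixed nonempty clopen set $B$. Cut the orbits between $x$ and $Tx$ for $x\in B$. This gives towers of bounded height, which we refine so that every $V_j$ is a union of non-top floors. The floors have radius at most $r+c_B$, where $c_B$ depends only on $B$.

Each $x_{V_j}$ is the product of the elements attached to its floors. The elements attached to non-top floors satisfy the Coxeter relations of the product of the symmetric groups of the towers. This product acts faithfully on $X$. The assertion follows in this case, with no restriction on $\ell$.

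In general, fix $B$ whose return times exceed $2\ell+1$. Put
$$B_j=\bigcup_{|i|\le j}T^iB,\qquad V_j'=V_j\setminus B_j,\qquad V_j''=V_j\cap B_j .$$
For $i<j$, the supports of $\tau_{V_i''}$ and $\tau_{V_j'}$ are disjoint. Hence
$$x_{V_1}\cdots x_{V_\ell}=ab,\qquad a=x_{V_1'}\cdots x_{V_\ell'},\quad b=x_{V_1''}\cdots x_{V_\ell''}.$$
Let $\bar a,\bar b\in S$ be the corresponding products of transpositions.

The element $\bar b$ permutes each of the disjoint intervals $\{T^ix:-\ell\le i\le\ell+1\}$, $x\in B$, and fixes all other points. Since $\bar b=\bar a^{-1}$, it moves no point across the cut between $x$ and $Tx$. Partition $B$ according to the permutation of this interval. We obtain
$$\bar b=\tau_{W_1}\cdots\tau_{W_k},\qquad W_i\subset B_\ell\setminus B,$$
with radii at most $r$ plus a constant depending on $\ell$.

The first case, applied to $T^{\ell+1}B$, gives $b=x_{W_1}\cdots x_{W_k}$. Applied to $B$, it gives $ax_{W_1}\cdots x_{W_k}=1$. ∎

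**Lemma 3.3.** *Let $g$ be an involution such that $|f_g|\le d$ and $f_g$ has radius at most $r$. Then $g$ is a product of at most $c'(d)$ elements $\tau_V$, with $V$ of radius at most $r+c'(d)$.*

*Proof.* Fix a clopen partition of $X$ into sets $P$ for which $P,TP,\dots,T^dP$ are pairwise disjoint. Then $g$ is the product, over all $P$ and $1\le k\le d$, of the exchanges of $V=P\cap\{f_g=k\}$ with $T^kV$. Each exchange is a product of $2k-1$ elements $\tau_{T^jV}$. ∎

In particular, the elements $\tau_V$ generate $S$.

## 4. Doubling the radius for substitution subshifts.

Let $X$ be generated by a primitive substitution $\sigma$. By Mossé's theorem [Mo], $\sigma$ is a homeomorphism from $X$ onto a clopen set $U$, and the first return time of $\sigma(x)$ to $U$ is $|\sigma(x_0)|$. Define $\varphi(g)$ to be $\sigma g\sigma^{-1}$ on $U$ and the identity elsewhere. This is an injective endomorphism of $[[T]]$ preserving $S$ and $G$. Every involution supported in $U$ lies in $\varphi(S)$.

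Let $\lambda$ and $\Lambda$ be the least and greatest lengths of the words $\sigma(a)$. Their ratio stays bounded when $\sigma$ is replaced by its powers, so we may assume
$$\lambda^2\ge6\Lambda .$$
Then $\lambda\ge6$ and $\varepsilon=\mu(U)\le1/6$. Unique ergodicity gives $\mu(\sigma^{-1}D)=\mu(D)/\varepsilon$ for $D\subset U$. Call a clopen set *small* if its measure is less than $\varepsilon^2/10$.

Let $F$ be the free group on a finite set of transpositions generating $S$. Lift $\varphi$ to an endomorphism $\psi$ of $F$. Choose a preimage $\hat g\in F$ of every $g\in S$, taking the obvious ones for $1$ and for the generators. For a finite set $R$ of relations of $S$, put
$$H=F/\langle\!\langle\psi^k(R):k\ge0\rangle\!\rangle .$$
The map $\psi$ induces an endomorphism of $H$.

**Theorem 4.1.** *For a suitable finite $R$, the natural map $H\to S$ is an isomorphism.*

**Conventions.** We shall fix finitely many auxiliary sets and elements of $S$, then a large integer $n_0$, and finally $R$. The notation $O(1)$ denotes a bound depending only on the auxiliary data. It does not depend on $n_0$, on $R$, or on the parameter $n\ge n_0$.

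An *$r$-involution* is an involution $g$ such that $|f_g|=O(1)$ and $f_g$ has radius at most $r+O(1)$. Conjugation by an auxiliary element preserves this class. The map $\varphi$ takes $r$-involutions to $\Lambda r$-involutions, because the sets $\sigma([a])$ are clopen. The map $\varphi^{-1}$ takes $r$-involutions supported in $U$ to $(r/\lambda)$-involutions.

Suppose an $n$-system in $H$ is given, and $g$ is a product of $O(1)$ many $(n/2)$-involutions. Expand $g$ by Lemma 3.3 and replace each $\tau_V$ by $x_V$. Denote the result by $[g]$. For large $n_0$, Lemma 3.2 shows that $[g]$ is well defined and that $[gh]=[g][h]$. We use this only for products of length $O(1)$.

**Definition 4.2.** An $n$-system in $H$ is *good* if

- (a) $x_V=\hat\tau_V$ whenever $V$ has radius at most $n_0/\Lambda$;
- (b) $\psi(x_V)=[\varphi(\tau_V)]$ whenever $V$ has radius at most $n/(2\Lambda)$.

Include in $R$ the finitely many relations that make $(\hat\tau_V)$ a good $n_0$-system. For every auxiliary element $u$, also include a relation expressing $\hat u$ through the elements $\hat\tau_V$. Then $[u]=\hat u$ in every good system. Condition (b) implies
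$$\psi([g])=[\varphi(g)]\quad\text{for every }\tfrac{n}{3\Lambda}\text{-involution }g.\tag{1}$$

Fix a good $n$-system. Let $D$ be small, and let $u\in S$ satisfy $uD\subset U$. For a $2n$-involution $g$ supported in $D$, put
$$\Theta_u(g)=\hat u^{-1}\,\psi\big([\varphi^{-1}(ugu^{-1})]\big)\,\hat u .$$
This is defined because $2n/\lambda\le n/3$. The map $\Theta_u$ preserves all relations of length $O(1)$ among such involutions.

**Lemma 4.3.** *Fix a small set $D$ and elements $u,v\in S$ with $uD\cup vD\subset U$. After adding finitely many relations to $R$, independent of $n$, we have $\Theta_u(g)=\Theta_v(g)$ for all $2n$-involutions $g$ supported in $D$.*

*Proof.* By (F2), an involution $e$ supported in $U$ maps $uD$ onto a set $D_0$ disjoint from $uD\cup vD$. Let $e'$ be the involution exchanging $D_0$ with $vD$ by the map $vu^{-1}e$. Then $e'e=\varphi(s)$ for some $s\in S$, and this element agrees with $vu^{-1}$ on $uD$. By Lemma 2.1,
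$$vu^{-1}=\varphi(s)y_1\cdots y_k,$$
where the $y_i$ are involutions with small supports disjoint from $uD$. Add to $R$ the relation $\hat v\hat u^{-1}=\psi(\hat s)\hat y_1\cdots\hat y_k$.

Put $g_1=\varphi^{-1}(ugu^{-1})$. Then $\varphi^{-1}(vgv^{-1})=sg_1s^{-1}$, so
$$\Theta_v(g)=\hat u^{-1}(\hat y_1\cdots\hat y_k)^{-1}\,\psi([g_1])\,(\hat y_1\cdots\hat y_k)\,\hat u .$$
It remains to make $\psi([g_1])$ commute with $\hat y$ for each $y=y_i$.

The sets $D'=\sigma^{-1}(uD)$ and $Y'=\sigma^{-1}(U\cap\operatorname{supp}y)$ are disjoint, and each has measure less than $\varepsilon/10$. By (F2), we can move $D'\setminus U$ into $U\setminus(D'\cup Y')$, and move $Y'\cap U$ into $X\setminus(U\cup D'\cup Y')$. Together these moves give an involution $b$, independent of $g$ and $n$, with
$$bD'\subset U,\qquad bY'\cap U=\varnothing .$$

Thus $g_1=b\varphi(g_2)b^{-1}$ for a $(2n/\lambda^2)$-involution $g_2$. Since $2n/\lambda^2\le n/(3\Lambda)$, formula (1) gives $[g_1]=\hat b\,\psi([g_2])\,\hat b^{-1}$. Therefore $\psi([g_1])$ belongs to the subgroup generated by the finitely many elements
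$$\psi\big(\hat b\,\psi(z)\,\hat b^{-1}\big),$$
where $z$ runs over the free generators of $F$. Their images in $S$ are supported in $\sigma(bU)$, which is disjoint from the support of $y$. So their commutators with $\hat y$ are relations of $S$. Add them to $R$. ∎

**Lemma 4.4.** *For suitable $n_0$ and $R$, if $H$ has a good $n$-system with $n\ge n_0$, then it has a good $2n$-system.*

*Proof.* Fix a finite clopen partition $(P_i)$ of $X$ such that $P_i,TP_i,\dots,T^\Lambda P_i$ are pairwise disjoint and their union $D_i$ has measure less than $\varepsilon^2/20$. By (F2), choose $u_{ij}\in S$ moving $D_i\cup D_j$ into $U$.

For a $2n$-involution $g$ supported in $D_i\cup D_j$, put $\Theta(g)=\Theta_{u_{ij}}(g)$. Apply Lemma 4.3 to the pairwise intersections of these finitely many sets. It shows that $\Theta(g)$ does not depend on $i,j$. Apply it also to their intersections with $U$, taking $v=1$. This gives
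$$\Theta(g)=\psi([\varphi^{-1}(g)])\quad\text{if, in addition, }\operatorname{supp}g\subset U.\tag{2}$$

For admissible $V$ of radius at most $2n$, define
$$x'_V=\prod_i\Theta(\tau_{V\cap P_i}).$$
The factors commute, since any two can be computed with the same $u_{ij}$. More generally, suppose $V$ is divided into $O(1)$ sets $W_k$ of radius $2n+O(1)$, with each $\tau_{W_k}$ supported in some $D_i$. Passing to a common refinement gives
$$x'_V=\prod_k\Theta(\tau_{W_k}).\tag{3}$$

*The system relations.* The first condition of Definition 3.1 follows from (3). For the second, put $V_i=V\cap P_i$. By (3), $x'_{TV}=\prod_i\Theta(\tau_{TV_i})$. Each pair $\Theta(\tau_{V_i}),\Theta(\tau_{TV_i})$ satisfies the required relation, and pairs with different indices commute.

*Condition (a).* Let $V$ have radius at most $n/\Lambda$, and put $g=\tau_{V\cap P_i}$ and $u=u_{ii}$. Formula (1) applies to $\varphi^{-1}(ugu^{-1})$ and gives
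$$\Theta(g)=\hat u^{-1}[ugu^{-1}]\hat u=[g].$$
Hence $x'_V=x_V$ for all such $V$.

*Condition (b).* Again let $V$ have radius at most $n/\Lambda$. Divide it into the sets $V'=V\cap[a]\cap\sigma^{-1}(P_i\cap U)$. The element $\varphi(\tau_{V'})$ exchanges $W=\sigma(V')$ with $T^{|\sigma(a)|}W$. It is a product of $O(1)$ transpositions $\tau_{T^jW}$ of radius $n+O(1)$, all supported in $D_i$.

By (3), its value in the new system is $\Theta(\varphi(\tau_{V'}))$. By (2), this equals $\psi(x_{V'})$. Multiplying over all $V'$, we find that the value of $\varphi(\tau_V)$ is $\psi(x_V)=\psi(x'_V)$. ∎

**Completion of the proof of Theorem 4.1.** Take $n_0$ large enough that condition (a) covers the generators of $F$. By Lemma 4.4, $H$ has good $n$-systems for arbitrarily large $n$. By Lemma 3.2, every word in these generators that is trivial in $S$ is trivial in $H$. ∎

## 5. Passage to the full group and its commutator subgroup.

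**Proof of Theorem 1.1.** We have $[[T]]=S\rtimes\langle T\rangle$. Adjoin to $F$ a generator $t$, with the finitely many relations describing its action on the generators of $S$. Extend $\psi$ by sending $t$ to a word representing $\varphi(T)$. The extension induces $\varphi$, so it preserves the kernel. The new relations can therefore be added to $R$.

For $G$, let $K$ be its preimage in $F$. This is a $\psi$-invariant normal subgroup of finite index. Let $C$ be a set of coset representatives.

By Lemma 2.1 and (F2), $S$ is generated by conjugates of involutions supported in $U$. Thus $\varphi$ induces a surjection, hence an automorphism, of the finite abelian group $S/G$. Consequently $\psi^k(C)$ is a set of coset representatives for every $k$.

The kernel of $K\to G$ is therefore the normal closure in $K$ of the elements
$$\psi^k(wrw^{-1}),\qquad k\ge0,\ w\in C,\ r\in R.$$
This is a finite ascending $L$-presentation with the single endomorphism $\psi|_K$. ∎

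## 6. Sturmian subshifts of non-quadratic slope.

Let $\alpha\in(0,1)$ be irrational, and put $\Delta=\mathbb Z+\alpha\mathbb Z$. The Sturmian subshift $X$ of slope $\alpha$ is obtained from the circle $\mathbb R/\mathbb Z$ by replacing each $a\in\Delta/\mathbb Z$ with a pair $(a^-,a^+)$, called a *gap*. The map $T$ is rotation by $\alpha$, and $\mu$ is Lebesgue measure.

Clopen sets are finite unions of arcs ending at gaps. In particular, a clopen set separates only finitely many gaps, and its measure lies in $\Delta$. The group $[[T]]$ consists of the interval exchanges whose endpoints and translations lie in $\Delta/\mathbb Z$. Let $E$ be its extension of degree two by the reflection $x\mapsto-x$.

If $\alpha$ is not quadratic, then
$$\kappa\Delta\subset\Delta\ \Longrightarrow\ \kappa\in\mathbb Z.\tag{4}$$
Indeed, $\kappa=i+j\alpha$ for some integers $i,j$, and $\kappa\alpha\in\Delta$ forces $j=0$.

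We need two further results.

**(F4)** Every nontrivial homomorphism $\rho\colon G\to[[T]]$ has the following form [MB]. There are an element $v\in[[T]]$ with support $Z$ and a continuous map $q\colon Z\to X$ with $qv=Tq$, such that $\rho(g)z=v^{f_g(q(z))}z$ on $Z$, and $\rho(g)$ is the identity elsewhere.

**(F5)** An interval exchange without periodic points splits into finitely many minimal components. These are finite unions of intervals, with endpoints in the orbits of the original endpoints (see [Ke]). A minimal interval exchange whose lengths span a rational vector space of dimension two is uniquely ergodic [Bo].

The following proposition is closely related to the results of [MB] on embeddings between groups of interval exchanges. We derive the form we need.

**Proposition 6.1.** *If $\alpha$ is not quadratic, every nontrivial endomorphism of $G$ is conjugation by an element of $E$.*

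*Proof.* Take $v,Z,q$ from (F4). Unique ergodicity gives $q_*(\mu|_Z)=\kappa\mu$, where $\kappa=\mu(Z)$. Preimages of clopen sets are clopen, so $\kappa\Delta\subset\Delta$. By (4), $\kappa=1$ and $Z=X$.

Let $\theta\colon X\to\mathbb R/\mathbb Z$ be $q$ followed by the projection. It preserves measure, and $\theta v=\theta+\alpha$. In particular, $v$ has no periodic points.

*Continuity.* Both $v$ and $v^{-1}$ translate all but finitely many gaps to gaps. Thus the gaps form chains under $v$, and these chains have only finitely many end terms in total. Along an infinite chain, the diameters of the gaps in $X$ tend to zero. Since $\theta(a^+)-\theta(a^-)$ is constant along a chain, it vanishes on every infinite chain. So $\theta$ descends to a function on the circle that is continuous outside finitely many gaps.

*Bounded variation.* For $b\in\Delta/\mathbb Z$, call a gap a *$b$-crossing* if $q$ maps it onto $\{b^-,b^+\}$. The number $\nu(b)$ of such gaps is finite, since they are all separated by the preimage of an arc starting at $b^+$. Except at end terms of chains, $v$ matches the $b$-crossings with the $(b+\alpha)$-crossings. Each end term is a crossing for at most one $b$. Hence $\nu$ is bounded.

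On an interval of continuity, lift $\theta$ to a real function $\tilde\theta$. Lift $q$ correspondingly to a continuous map $\tilde q$ into the real line with the points of $\Delta$ doubled. Suppose $\beta\in\Delta$ lies strictly between $\tilde\theta(s)$ and $\tilde\theta(s')$. The clopen set $\{\tilde q\ge\beta^+\}$ separates some gap between $s$ and $s'$. By continuity of $\tilde\theta$, that gap is mapped onto $\{\beta^-,\beta^+\}$.

Consequently, for any subdivision of the interval, the open intervals between successive values of $\tilde\theta$ cover each point of $\Delta/\mathbb Z$ at most $\sup\nu$ times. Since $\Delta/\mathbb Z$ is dense, their total length is at most $\sup\nu$. Thus $\theta$ has bounded variation.

*The slopes.* On the intervals of continuity, $d\theta$ defines a finite, nonatomic, $v$-invariant signed measure. By (F5), it is a constant multiple of Lebesgue measure on each minimal component. Hence $\theta$ is piecewise affine, with one slope on each component. The slopes are nonzero because $\theta$ preserves measure.

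On a piece of slope $s$, every interior point with value in $\Delta$ is a crossing, so it lies in $\Delta$. The elements of $\Delta$ in any neighbourhood of $0$ generate $\Delta$. It follows that $s^{-1}\Delta\subset\Delta$, and (4) gives $s^{-1}\in\mathbb Z$.

For almost every point of the circle, the sum of $|s|^{-1}$ over its preimages is $1$. So there is exactly one preimage, and $|s|=1$. Each minimal component maps onto the circle, so there is only one component.

Thus $\theta$ is an interval exchange, possibly composed with the reflection, with endpoints and translations in $\Delta$. By continuity $q\in E$, and (F4) becomes $\rho(g)=q^{-1}gq$. ∎

**Proof of Theorem 1.2.** If $\alpha$ is quadratic, its continued fraction is eventually periodic. Its characteristic word is then morphic [Lo], and Theorem 1.1 applies.

Suppose $\alpha$ is not quadratic. Every endomorphism of $\Gamma$ preserves $\Gamma'=G$. It either kills $G$, or acts on $G$ as conjugation by an element of $E$. In the second case it is that conjugation on all of $\Gamma$, because $G$ has trivial centralizer in $[[T]]$. Indeed, every nonempty clopen set supports a nontrivial element of $G$.

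Assume that $\Gamma=F/N$, with $N=\langle\!\langle\Phi^*(R)\rangle\!\rangle$ and $\Phi,R$ finite. For each $\phi\in\Phi$ inducing a conjugation, adjoin a free generator $y_\phi$ and map it to the conjugating element of $E$. Consider the following finitely many relations, all true in $E$:

- the elements of $R$;
- $\phi(z)=y_\phi zy_\phi^{-1}$, for these $\phi$ and all free generators $z$ of $F$;
- $\phi(w)=1$ for the other $\phi\in\Phi$, where $w$ runs over a finite set normally generating $NF'$.

The last set exists because $F/NF'$ is a finitely generated abelian group.

The group $E$ embeds in $[[T]]\wr\mathbb Z/2$, so it is LEF by (F3). Hence some homomorphism $\chi$ from the enlarged free group to a finite group respects these relations and does not kill a chosen word representing a nontrivial element of $G$.

For every $\phi\in\Phi$, the map $\chi\phi$ either is conjugate to $\chi|_F$ or kills $N$. Induction on the length of a product in $\Phi^*$ shows that $\chi$ kills $\Phi^*(R)$. It therefore induces a nontrivial homomorphism from the infinite simple group $G$ to a finite group. This is a contradiction. ∎

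## 7. Construction of a non-ascending presentation.

### The subshift.

For a binary word $v$, define $\operatorname{Pal}(v)$ inductively. The image of the empty word is empty, and $\operatorname{Pal}(vd)$ is the shortest palindrome beginning with $\operatorname{Pal}(v)d$.

If both letters occur infinitely often in $d_1d_2\cdots$, then $\lim\operatorname{Pal}(d_1\cdots d_n)$ is a characteristic Sturmian word. Apart from an initial adjustment, the run lengths of $(d_i)$ are the partial quotients of its slope [Lo].

Write $\bar d=1-d$. Let $\eta_d$ be the substitution $d\mapsto d$, $\bar d\mapsto d\bar d$, and put $\eta_{d_1\cdots d_n}=\eta_{d_1}\circ\dots\circ\eta_{d_n}$. Then
$$\operatorname{Pal}(vd)=\eta_v(d)\operatorname{Pal}(v),\qquad \eta_{vd}(d)=\eta_v(d),\qquad \eta_{vd}(\bar d)=\eta_v(d)\eta_v(\bar d).\tag{5}$$
The first identity is Justin's formula [Ju].

We use the fixed point $c=\operatorname{Pal}(c)$ beginning with $01$, studied in [JPRV]. For $n\ge2$, its letter $c_{n+1}$ is the $(n+1)$-st letter of $\operatorname{Pal}(c_1\cdots c_n)$, a word of length greater than $n$. Induction on prefixes gives, for every $v$ beginning with $01$,
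$$vd\text{ is a prefix of }\operatorname{Pal}(v)\iff vd\text{ is a prefix of }c.\tag{6}$$

The word $c$ has infinitely many palindromic prefixes, so both letters occur in it infinitely often. Hence $c$ is Sturmian. In particular, its run lengths are not eventually periodic, so its slope is not quadratic.

Let $X$ be its subshift and $\mathcal L$ its language. The minimal forbidden words of $X$ are
$$M_n=\bar c_{n+1}\operatorname{Pal}(c_1\cdots c_n)\,\bar c_{n+1},\qquad n\ge0.$$
Indeed, the interior of a minimal forbidden word is bispecial, and the bispecial factors are the palindromic prefixes $w$ of $c$. If $d$ follows this prefix, then $0wd$, $1wd$ and their reversals occur, while $\bar dw\bar d$ is excluded by balance.

By Theorem 1.2, it remains to find a finite $L$-presentation of $[[T]]$.

### Programs.

A *program* over a free group $F$ is a finite nondeterministic automaton with finitely many registers, initially holding specified elements of $F$. Each transition simultaneously replaces the registers by fixed group words in their old values. Each state outputs finitely many fixed words in the registers. Constants can be kept in registers that never change.

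The next lemma is the passage from EDT0L presentations to $L$-presentations in [BPR].

**Lemma 7.1.** *The quotient of $F$ by the outputs of finitely many programs is finitely $L$-presented.*

*Proof.* Adjoin a generator $r_{s,i}$ for each state $s$ and register $i$. To a transition $s\to s'$ assign the endomorphism sending each $r_{s',i}$ to its updating word in the $r_{s,j}$, and all other generators to $1$. For each program, one more endomorphism sends the generators of its initial state to their initial values, and all others to $1$.

Let $R$ consist of the output words and $Q$ of the new generators. Then $\Phi^*(R)$ contains all outputs, and its remaining elements are words in $Q$. ∎

### The relations.

Call a clopen set $V$ *thin* if $V,TV,\dots,T^4V$ are pairwise disjoint. Call $V,W$ *separated* if $V\cap T^dW=\varnothing$ for $|d|\le2$. For thin $V\subset X$, let $\gamma_V$ be the cycle $x\mapsto Tx\mapsto T^2x\mapsto x$, $x\in V$.

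**(F6)** The group $G$ is presented by the generators $\gamma_V$ and the relations
$$\gamma_V^3=(\gamma_V\gamma_{TV})^2=1,\qquad \gamma_{TV}=\gamma_{T^2V}\gamma_V^{-1}\gamma_{T^2V}^{-1}\gamma_V,$$
$$\gamma_{V\sqcup W}=\gamma_V\gamma_W\ \ (V\sqcup W\text{ thin}),\qquad [\gamma_V,\gamma_W]=1\ \ (V,W\text{ separated}).$$
This is [GM2, Theorem 1.1], stated there for cylinders. The other thin sets add only redundant generators and true relations.

In a group with a distinguished element $t$, put
$$a\wedge b=t^{-1}\big(b'a^{-1}b'^{-1}a\big)t,\qquad b'=t^2bt^{-2}.$$
The relations (F6), together with $t\gamma_Vt^{-1}=\gamma_{TV}$, imply
$$\gamma_V\wedge\gamma_W=\gamma_{V\cap W}\quad\text{if }V\cup W\text{ is thin}.\tag{7}$$
This is Matui's commutator formula [Ma]. To derive it, split $V\cup W$ into $V\setminus W$, $W\setminus V$ and $V\cap W$. The generators belonging to different parts commute, and only the last part contributes to the commutator.

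Choose $m>4$ such that no word of length $m$ in $\mathcal L$ has period at most $4$. Let $Y\supset X$ consist of all sequences whose factors of length $m$ lie in $\mathcal L$. Cylinders of length at least $m$ are thin in $Y$. Such a cylinder is nonempty exactly when all factors of length $m$ of its word lie in $\mathcal L$.

Let $F$ be free on $t$ and the symbols $z_w$, for binary words $w$ of length $m$ or $m+1$. If $p$ is the suffix of length $m$ of $w$ and $k=|w|-m$, then $T^k[wu]=T^k[w]\cap[pu]$. Accordingly, define $z_w\in F$ for longer words by the rule
$$z_{wu}=t^{-k}\big((t^kz_wt^{-k})\wedge z_{pu}\big)t^k,\tag{8}$$
where $u$ is a letter and $|w|>m$. By (7), the map $t\mapsto T$, $z_w\mapsto\gamma_{[w]}$ on the generators sends every $z_w$ to $\gamma_{[w]}$.

Let $\Gamma_0$ be the quotient of $F$ by the following relations, for all binary words of length at least $m$:

1. $z_w=1$ if $w$ has a factor of length $m$ outside $\mathcal L$;
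2. $z_w^3=(z_wtz_wt^{-1})^2=1$ and $z_w\wedge z_w=z_w$;
3. $z_w=z_{w0}z_{w1}=tz_{0w}z_{1w}t^{-1}$;
4. $[z_w,z_{w'}]=1$ if $|w|=|w'|$ and, for each $|d|\le2$, some position $i$ has $w_i\ne w'_{i+d}$.

All these relations hold in $[[T]]$. They are produced by a program that reads $w,w'$ letter by letter. Its registers hold $t^{|w|}$, $z_w$, $z_{0w}$, $z_{1w}$ and $z_{w'}$, updated by (8). Its state records the last $m$ letters of each word, and which forbidden factors and disagreements have appeared.

**Lemma 7.2.** *There are elements $z_V\in\Gamma_0$, indexed by the thin clopen sets $V\subset Y$, that satisfy the relations (F6), with $z_{[w]}=z_w$ and $tz_Vt^{-1}=z_{TV}$.*

*Proof.* Write $V$ as a disjoint union of nonempty cylinders $T^k[w]$ on one interval of coordinates of length greater than $m$. Put $z_V=\prod t^kz_wt^{-k}$.

Two separated nonempty cylinders on this interval satisfy the hypothesis of relation 4. Otherwise their words would agree at some shift $|d|\le2$, and the merged word would occur in $Y$. Thus the factors of $z_V$ commute, and so do $z_V,z_W$ for separated $V,W$.

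Relations 1 and 3 show that enlarging the interval does not change $z_V$. Additivity and equivariance follow. The remaining relations hold for each cylinder by relation 2. They pass to $V$ because distinct cylinders in a thin set have disjoint towers of height five. ∎

In particular, (7) holds in $\Gamma_0$, and therefore (8) holds there for every word $u$.

A program can now perform concatenation, up to equality in $\Gamma_0$. Represent a word $w$ of length at least $m$ by the registers $z_w,t^{|w|}$, and keep its first and last $m$ letters in the state. Keep shorter words entirely in the state. To represent $ww'$, first append the first $m$ letters of $w'$ by (8), and then apply (8) with $z_{w'}$. If one of the words is short, one application with a constant suffices.

By (5), a program can read any word $v$ beginning with $01$ while maintaining representations of $v$, $\eta_v(0)$, $\eta_v(1)$ and $\operatorname{Pal}(v)$. For each letter $d$, put
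$$w=\bar d\operatorname{Pal}(v)\bar d,\qquad w'=\bar d\,v\,d .$$
Let the program output $z_w\wedge z_{w'}$ whenever both words have length at least $m$ and their first $m$ letters agree.

By (7), this output equals $z_{[w]\cap[w']}$ in $\Gamma_0$. By (6), it equals $z_{M_{|v|}}$ if $vd$ is a prefix of $c$, and $1$ otherwise. Every sufficiently long $M_n$ is obtained. Adding finitely many relations and applying Lemma 7.1, we see that
$$\Gamma_1=\Gamma_0/\langle\!\langle z_{M_n}:|M_n|>m\rangle\!\rangle$$
is finitely $L$-presented.

**Completion of the proof of Theorem 1.3.** Let $V\subset Y$ be thin and disjoint from $X$. By compactness, it is a finite disjoint union of clopen sets, each contained in a translate of some $[M_n]$ with $|M_n|>m$. Formula (7) gives $z_V=1$ in $\Gamma_1$. Hence, for any thin $V$, the element $z_V\in\Gamma_1$ depends only on $V\cap X$.

Again by compactness, thin subsets of $X$ and separated pairs of them extend to thin subsets and separated pairs in $Y$. So (F6) and Lemma 7.2 give a surjective homomorphism $G\rtimes\langle T\rangle\to\Gamma_1$. Its composition with the natural map $\Gamma_1\to G\rtimes\langle T\rangle$ is the identity. Thus these groups are isomorphic.

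By (F1), $G\rtimes\langle T\rangle$ is a normal subgroup of finite index in $[[T]]$. A presentation of $[[T]]$ is therefore obtained by adding finitely many generators and relations. Put the new relations in $Q$, and let the endomorphisms send the new generators to $1$. This is a finite $L$-presentation of $[[T]]$. Since the slope of $c$ is not quadratic, Theorem 1.2 shows that there is no ascending one. ∎
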